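\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Total positivity of truncated Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Edrei--Thoma theorem, the power series with totally nonnegative Toeplitz matrix form a subsemiring of the ring of big Witt vectors. We prove the same statement in every finite length. The proof is Hodge-theoretic. We show that a unitriangular Toeplitz matrix of size $n+1$ is totally nonnegative exactly when the corresponding multiplicative characteristic class preserves the K\"ahler package of projective bundle rings over all bases of dimension at most $n$. As an application, Borger's construction of truncated Witt vectors from $k$-Schur functions, which fails over general semirings, does produce semirings over $\N$ and $\R_{\ge 0}$.
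\end{abstract}

\maketitle

\section{Introduction}

In the early 1950s, Aissen, Edrei, Schoenberg, and Whitney classified the real power series $u=1+u_1t+u_2t^2+\dotsb$ whose infinite Toeplitz matrix $(u_{i-j})$ is \emph{totally nonnegative}, meaning that none of its minors is negative \cite{ASW,Edrei}. They are the series
\begin{equation}\label{eq:edrei}
e^{\gamma t}\prod_i\frac{1+\alpha_it}{1-\beta_it},\qquad \alpha_i,\beta_i,\gamma\ge 0,\quad \sum_i(\alpha_i+\beta_i)<\infty .
\end{equation}
Thoma rediscovered this list when he classified the characters of the infinite symmetric group \cite{Thoma}. It is closed under multiplication, and also under a second operation. Define the \emph{ghost components} $p_k(u)$ and the \emph{Witt product} $u*v$ by
\[
\log u=\sum_{k\ge1}(-1)^{k-1}p_k(u)\frac{t^k}{k},\qquad p_k(u*v)=p_k(u)\,p_k(v).
\]
Thus $\prod_i(1+x_it)*\prod_j(1+y_jt)=\prod_{i,j}(1+x_iy_jt)$. With multiplication of series as its addition and $*$ as its multiplication, $1+t\R[[t]]$ is the ring of big Witt vectors of $\R$. The series \eqref{eq:edrei} form a subsemiring. This is a basic example in Borger's theory of Witt vectors of semirings \cite{Borger,BG}.

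Both operations make sense modulo $t^{n+1}$, where they define the ring $W_n(\R)$ of Witt vectors of length $n\ge1$. For $u=1+u_1t+\dotsb+u_nt^n$, let $T(u)=(u_{i-j})_{i,j=0}^n$, and set
\[
\T_n=\{u\in W_n(\R): T(u)\text{ is totally nonnegative}\}.
\]
The set $\T_n$ was described by Rietsch \cite{Rietsch}. Using the quantum cohomology of flag varieties, she showed that the corner minors of $T(u)$ map it homeomorphically onto $\R_{\ge0}^n$. The relation between her parametrization and \eqref{eq:edrei} as $n\to\infty$ is studied in \cite{Rietsch25,CHR}. An element of $\T_n$ need not be the truncation of a series \eqref{eq:edrei}.

It is immediate from the Cauchy--Binet formula that $\T_n$ is closed under Witt addition. For Witt multiplication, the natural argument fails. Borger had hoped to construct semirings of Witt vectors of finite length from $k$-Schur functions, whose nonnegativity cuts out $\T_n$, and he found that these functions lack the required positivity \cite{Borger}; see Section~\ref{ss:borger}. To our knowledge, it has remained undecided whether $\T_n$ is a semiring. We show that it is.

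Call a lower unitriangular matrix \emph{totally positive} if all of its minors are positive, apart from those which vanish on every lower triangular matrix.

\begin{theorem}\label{thm:main}
If $u,v\in\T_n$, then $u*v\in\T_n$. If moreover $T(u)$ is totally positive and $v\ne1$, then $T(u*v)$ is totally positive.
\end{theorem}

\begin{example}\label{ex:three}
Let $u=1+2t+2t^2$, which lies in $\T_3$. It has no extension to $\T_4$: the inequalities $u_4\ge0$ and $u_3^2-u_2u_4\ge0$ force $u_4=0$, and then the lower left $4\times4$ minor is $-4$. The ghost components of $u$ are $(2,0,-4)$, so
\[
u*u=1+4t+8t^2+16t^3 .
\]
The lower left $2\times2$ minor of $T(u*u)$ is $8^2-4\cdot16=0$. Thus an inequality in Theorem~\ref{thm:main} can be an equality even if the corresponding minor is positive for both factors.
\end{example}

We deduce Theorem~\ref{thm:main} from a statement about the Hodge--Riemann relations. A \emph{Poincar\'e algebra} of dimension $d$ is a finite-dimensional commutative graded $\R$-algebra $A=A^0\oplus\dotsb\oplus A^d$, with $A^0$ spanned by $1$, together with a linear map $\deg_A\colon A^d\to\R$ for which the pairings $A^k\times A^{d-k}\to\R$ are perfect. The zero ring is allowed. An element $\ell\in A^1$ \emph{polarizes} $A$ if, for all $k\le d/2$,
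\[
(-1)^k\deg_A(\ell^{d-2k}x^2)>0\quad\text{whenever } 0\ne x\in A^k\text{ and }\ell^{d-2k+1}x=0 .
\]
This implies the hard Lefschetz property, that $\ell^{d-2k}\colon A^k\to A^{d-k}$ is bijective. A \emph{Lefschetz algebra}, or algebra with the K\"ahler package, is a Poincar\'e algebra together with a nonempty open convex cone $\K_A\subseteq A^1$ of polarizing elements.

A \emph{total class} on $A$ is an element $c=1+c_1+\dotsb+c_d$ with $c_i\in A^i$. If $r\ge1$ and $c_i=0$ for $i>r$, the associated projective bundle ring is
\[
P_r(c)=A[\zeta]/(\zeta^r-c_1\zeta^{r-1}+\dotsb+(-1)^rc_r),\qquad \deg(a\zeta^{r-1})=\deg_A(a).
\]
It is a Poincar\'e algebra of dimension $d+r-1$. We say that $c$ is \emph{nef} if every element of $\K_A+\R_{>0}\zeta$ polarizes $P_r(c)$. This does not depend on $r$; see Corollary~\ref{cor:sum}. The model is the total Chern class of a nef vector bundle on a compact K\"ahler manifold. The condition is studied in \cite{LP,LS,LZ,Li}, and it is called formal nefness in the last two of these papers.

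Define $p_k(c)\in A^k$ by $\log c=\sum_k(-1)^{k-1}p_k(c)/k$. For a real polynomial $v$ with constant term $1$, let $v*c$ be the total class with
\[
p_k(v*c)=p_k(v)\,p_k(c)\quad\text{for all }k\ge1 .
\]
This is the multiplicative characteristic class with characteristic series $v$. It commutes with homomorphisms of graded algebras, and $v*\prod_i(1+x_i)=\prod_iv(x_i)$ for $x_i\in A^1$.

\begin{theorem}\label{thm:nef}
Let $v=1+v_1t+\dotsb+v_nt^n\in\R[t]$. The following are equivalent.
\begin{enumerate}
\item\label{i:tnn} The matrix $T(v)$ is totally nonnegative.
\item\label{i:preserve} For every Lefschetz algebra $A$ of dimension at most $n$ and every nef total class $c$ on $A$, the class $v*c$ is nef.
\end{enumerate}
\end{theorem}

The two theorems are linked by the case of projective space. Let $H_n=\R[t]/(t^{n+1})$, with $\deg(t^n)=1$ and cone $\R_{>0}t$. The total classes on $H_n$ are the elements of $W_n(\R)$.

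\begin{proposition}\label{prop:toeplitz}
A total class $v$ on $H_n$ is nef if and only if $v\in\T_n$.
\end{proposition}

Here is an outline of the proof that \eqref{i:tnn} implies \eqref{i:preserve}. Let $C$ be the $r$-fold tensor power of $P_r(c)$ over $A$, with generators $\zeta_1,\dotsc,\zeta_r$. Larson and Stapledon showed that $C$ has the K\"ahler package, and they obtained positivity results on $A$ by applying the Hodge--Riemann relations to multiples of the Vandermonde determinant \cite{LS}. Their method gives a splitting principle: $v*c$ is nef on $A$ provided that $\prod_iv(\zeta_i)$ is nef on $C$. Proposition~\ref{prop:toeplitz} implies that this is the case when $\zeta_i^{n+1}=0$.

The difficulty is that $\zeta_i^{d+r-1}$ can be nonzero, whereas $v$ may have no totally nonnegative extension beyond length $n$. For the same reason, one cannot obtain $v*c$ by specializing a nef bundle from a large Grassmannian as in \cite[Theorem 1.2]{Li}. Instead, we imitate the deformation to the normal cone of the zero locus of a section. This replaces $A$ by two Lefschetz algebras of the same dimension which meet along a third. On the first, the rank has dropped by one. The other two are projective bundle rings over a base of dimension $d-r$, which is small enough that $\zeta_i^{n+1}=0$. The Hodge--Riemann relations on the three pieces can be glued, and we conclude by induction on $r$.

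\subsection{Application to Witt vectors of semirings}\label{ss:borger}

The functor $W_n$ on commutative rings is represented by the subring $\Lambda_{(n)}=\Z[e_1,\dotsc,e_n]$ of the ring of symmetric functions, with $u$ corresponding to the homomorphism $e_i\mapsto u_i$. Witt multiplication is represented by the Kronecker coproduct $\Delta^\times$. In infinite length, $\Delta^\times$ has nonnegative coefficients in the Schur basis, and Borger used this to define the Schur Witt vectors $W^{\mathrm{Sch}}(S)$ of any commutative semiring $S$ \cite[Theorem A]{Borger}.

The counterpart of the Schur basis in $\Lambda_{(n)}$ is the basis of $k$-Schur functions with $k=n$. Its $\N$-span $\Lambda_{(n)}^+$ is a semiring \cite{kSchur}, so the natural candidate in finite length is
\[
W_n^{\mathrm{Sch}}(S)=\Hom(\Lambda^+_{(n)},S).
\]
The following example shows the kind of obstruction behind Borger's negative result.

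\begin{example}\label{ex:kschur}
The $3$-Schur functions of degree $4$ are
\[
a=s_4+s_{31},\qquad b=s_{31}+s_{211},\qquad a'=s_{211}+s_{1111},\qquad s_{22}.
\]
From the character table of $S_4$,
\[
\Delta^\times(s_{22})=s_{22}\otimes s_{22}+b\otimes b+s_{22}\otimes(a-b+a')+(a-b+a')\otimes s_{22},
\]
which has negative coefficients. At the point $u$ of Example~\ref{ex:three}, we have $a=a'=0$ and $b=s_{22}=4$. The four terms contribute $16+16-16-16=0$ to $s_{22}(u*u)$.
\end{example}

Theorem~\ref{thm:main} says that, at real points, the negative terms never outweigh the positive ones.

\begin{corollary}\label{cor:borger}
Let $R$ be a subring of $\R$, and let $R_+=R\cap\R_{\ge0}$. For every $n$, the set $W_n^{\mathrm{Sch}}(R_+)$ is a subsemiring of $W_n(R)$. The inverse limit of these semirings under truncation is $W^{\mathrm{Sch}}(R_+)$. In particular, this holds for $R_+=\N$ and $R_+=\R_{\ge0}$.
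\end{corollary}

\begin{proof}
An element of $W_n^{\mathrm{Sch}}(R_+)$ is a ring homomorphism $\Lambda_{(n)}\to R$ which is nonnegative on the $n$-Schur functions. A homomorphism $\Lambda_{(n)}\to\R$ has this property if and only if its Toeplitz matrix is totally nonnegative \cite{LR}, \cite[Section 7]{LT}. (It does not matter whether the matrix is formed from the $e_i$ or from the $h_i$, because the involution exchanging them permutes the $n$-Schur functions.) Hence $W_n^{\mathrm{Sch}}(R_+)=\T_n\cap W_n(R)$. This set contains the zero element $1$ and the unit element $1+t$. It is closed under the two operations by the Cauchy--Binet formula and Theorem~\ref{thm:main}.

The inverse limit consists of the series over $R$ whose infinite Toeplitz matrix is totally nonnegative. The minors of that matrix are the values of the skew Schur functions, which include the Schur functions and are sums of them. So the inverse limit is $W^{\mathrm{Sch}}(R_+)$.
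\end{proof}

Section~\ref{sec:nef} collects the operations on nef classes that we need. Section~\ref{sec:toeplitz} is devoted to Proposition~\ref{prop:toeplitz}. The degeneration is carried out in Section~\ref{sec:main}, which ends with the proofs of Theorems~\ref{thm:nef} and~\ref{thm:main}. Section~\ref{sec:variants} contains some further consequences.

\section{Nef classes}\label{sec:nef}

The results of this section are essentially known. The method of Proposition~\ref{prop:sign} is that of \cite{LS}. Direct sums are treated in \cite[Proposition 8.14]{LZ}. Antisymmetrization, descent by a top Chern class, and restriction to a diagonal are all used in \cite{Li}. We give proofs of the versions that we need, starting from Proposition~\ref{prop:known}.

If $A$ is a Poincar\'e algebra of dimension $d$ and $w\in A^j$, then $A/\ann(w)$ is a Poincar\'e algebra of dimension $d-j$, with degree map $x\mapsto\deg_A(wx)$. A tensor product over $A$ of projective bundle rings is an iterated projective bundle ring, and we give it the resulting degree map. Until independence of $r$ has been checked, we say that $c$ is \emph{nef in rank $r$} if $c_i=0$ for $i>r$ and every element of $\K_A+\R_{>0}\zeta$ polarizes $P_r(c)$.

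\begin{proposition}\label{prop:known}
Let $A$ be a Lefschetz algebra.
\begin{enumerate}
\item\label{k:tensor} \cite[Proposition 7.7]{AHK} If $A'$ is a Lefschetz algebra, then so is $A\otimes A'$, with cone $\K_A+\K_{A'}$.
\item\label{k:descent} \cite[Lemma 1.16]{CKS}, \cite[Theorem 2.1.5]{KK} If $x\in\overline{\K}_A$, then $A/\ann(x)$ is a Lefschetz algebra, with cone the image of $\K_A$.
\item\label{k:fiber} \cite[Theorem 1.5 and Remark 3.10]{LS} If $c^{(i)}$ is nef in rank $r_i$ for $1\le i\le m$, then
\[
P_{r_1}(c^{(1)})\otimes_A\dotsb\otimes_AP_{r_m}(c^{(m)})
\]
is a Lefschetz algebra with cone $\K_A+\sum_i\R_{>0}\zeta_i$, where $\zeta_i$ is the generator of the $i$th factor.
\item\label{k:split} \cite[Proposition 3.12]{LS} If $x_1,\dotsc,x_r\in\overline{\K}_A$, then $\prod_i(1+x_i)$ is nef in rank $r$.
\item\label{k:some} \cite[Proposition 3.7]{LS} For any total class $c$ with $c_i=0$ for $i>r$, some element of $\K_A+\R_{>0}\zeta$ polarizes $P_r(c)$.
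\end{enumerate}
\end{proposition}

A class which is nef for a given cone is also nef for any smaller cone. Since $\K_A$ is open, we have
\begin{equation}\label{eq:open}
\K_A\subseteq\K_A+\R_{>0}x\quad\text{for every }x\in A^1 .
\end{equation}

\begin{lemma}\label{lem:basechange}
If $c$ is nef in rank $r$ on $A$, then its image is nef in rank $r$ on each of the Lefschetz algebras in parts \eqref{k:tensor}, \eqref{k:descent}, and \eqref{k:fiber} of Proposition~\ref{prop:known}.
\end{lemma}

\begin{proof}
As $P_r(c)$ is free over $A$, the three projective bundle rings in question are $P_r(c)\otimes A'$, the quotient $P_r(c)/\ann(x)$, and the tensor product in \eqref{k:fiber} with $P_r(c)$ as an additional factor. Apply the corresponding part of Proposition~\ref{prop:known}.
\end{proof}

\subsection{Antisymmetrization}

Let $c$ be nef in rank $r$ on a Lefschetz algebra $A$ of dimension $d$, and write $p(z)=z^r-c_1z^{r-1}+\dotsb+(-1)^rc_r$. For $1\le m\le r$, the ring
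\[
C_m=A[\zeta_1,\dotsc,\zeta_m]/(p(\zeta_1),\dotsc,p(\zeta_m))
\]
is a Lefschetz algebra on which $S_m$ acts by permuting the $\zeta_i$. Each $\zeta_i$ lies in the closure of its cone. Let $\sigma=\sum_i\zeta_i$ and $\Delta=\prod_{i<j}(\zeta_i-\zeta_j)$. For $k\in\{0,1\}$, let $w=(\zeta_1\dotsm\zeta_m)^k$, and define
\[
G_{m,k}=C_m^{S_m}/\{g:g\Delta w=0\},\qquad \deg(g)=(-1)^{\binom m2}\deg_{C_m}(g\Delta^2w).
\]

\begin{proposition}\label{prop:sign}
The ring $G_{m,k}$ is a Lefschetz algebra of dimension $d+m(r-m-k)$, with cone the image of $\K_A+\R_{>0}\sigma$. If an $S_m$-invariant total class $\tilde c$ is nef in rank $s$ on $C_m$, then its image is nef in rank $s$ on $G_{m,k}$.
\end{proposition}

\begin{proof}
Let $\eta$ be the generator of $P_s(\tilde c)$ over $C_m$. Let $B=P_s(\tilde c)/\ann(w)$, and let $N$ be its dimension. Fix $\ell\in\K_A+\R_{>0}\sigma+\R_{>0}\eta$. By repeated use of Proposition~\ref{prop:known}\eqref{k:descent}, $\ell$ polarizes $B$. The action of $S_m$ on $B$ preserves $\ell$ and the degree map.

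The ring $B$ is an equivariant quotient of $A[\eta,\zeta_1,\dotsc,\zeta_m]$, and every antisymmetric polynomial is $\Delta$ times a symmetric one. So the sign-isotypic part of $B$ is $B^{\sgn}=\Delta B^{S_m}$. Let $G=B^{S_m}/\{g:g\Delta=0\}$. Multiplication by $\Delta$ is a bijection $G\to B^{\sgn}$ which raises degrees by $e=\binom m2$. Distinct isotypic parts of $B$ are orthogonal for the Poincar\'e pairing, so this pairing is perfect on $B^{\sgn}$. It follows that $G$ is a Poincar\'e algebra of dimension $N-2e$, with degree map $g\mapsto(-1)^e\deg_B(g\Delta^2)$.

Suppose that $2j\le N-2e$ and that $0\ne g\in G^j$ is killed by $\ell^{N-2e-2j+1}$. Then the same power of $\ell$ kills the nonzero element $g\Delta\in B^{j+e}$, and so
\[
(-1)^j\deg_G(\ell^{N-2e-2j}g^2)=(-1)^{j+e}\deg_B\bigl(\ell^{N-2(j+e)}(g\Delta)^2\bigr)>0 .
\]
Hence $\ell$ polarizes $G$. The ring $P_s(\tilde c)$ is free over $C_m$ with the invariant basis $1,\eta,\dotsc,\eta^{s-1}$, so $G$ is the projective bundle ring of the image of $\tilde c$ over $G_{m,k}$. The case $\tilde c=1$, $s=1$ gives the first assertion; the cone is open because $G_{m,k}^1$ is spanned by $\sigma$ and the image of $A^1$. The general case gives the second assertion.
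\end{proof}

We only need $m=r$ and $m=r-1$. Put
\begin{equation}\label{eq:f}
f(\xi)=\xi^r+c_1\xi^{r-1}+\dotsb+c_r=\xi f_1(\xi)+c_r ,
\end{equation}
and let $P_r^\vee(c)=A[\xi]/(f(\xi))$, with $\deg(a\xi^{r-1})=\deg_A(a)$. Geometrically, $P_r^\vee(c)$ corresponds to the bundle of lines in a vector bundle, and $c/(1-\xi)$ is the total Chern class of the universal quotient.

\begin{lemma}\label{lem:identify}
There are isomorphisms of $A$-algebras as follows, which preserve the degree maps up to a positive constant.
\begin{enumerate}
\item $G_{r,0}\cong A$ and $G_{r,1}\cong A/\ann(c_r)$. Here $\prod_i(1+\zeta_i)$ corresponds to $c$, and $\sigma$ corresponds to $c_1$.
\item If $r\ge2$, then $G_{r-1,0}\cong P_r^\vee(c)$ and $G_{r-1,1}\cong P_r^\vee(c)/\ann(f_1(\xi))$. Here $\prod_i(1+\zeta_i)$ corresponds to $c/(1-\xi)$, and $\sigma$ corresponds to $c_1+\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
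Divide $p(z)$ by $\prod_{i=1}^m(z-\zeta_i)$ in $C_m^{S_m}[z]$. The remainder has degree less than $m$ and vanishes at each $\zeta_i$. By Cramer's rule its coefficients are killed by $\Delta$. Therefore, over $G_{m,0}$,
\[
p(z)=\prod_i(z-\zeta_i)\ \text{ if }m=r,\qquad p(z)=(z+\xi)\prod_i(z-\zeta_i)\ \text{ if }m=r-1,
\]
where $\xi=\sigma-c_1$. This gives the formulas for $\prod_i(1+\zeta_i)$, and it shows that $f(\xi)=0$ in the second case. The elementary symmetric polynomials generate $C_m^{S_m}$ over $A$, so we have surjections $A\to G_{r,0}$ and $P_r^\vee(c)\to G_{r-1,0}$. They are bijective, because $G_{m,0}\cong C_m^{\sgn}$ is a free $A$-module of rank $\binom rm$.

An element $a\in A^d$ kills every $c_i$ with $i>0$. Hence the degree of $a\sigma^{m(r-m)}$ in $G_{m,0}$ is $\kappa\deg_A(a)$ for a constant $\kappa$ depending only on $m$ and $r$. Proposition~\ref{prop:sign} for $A=\R$ shows that $\kappa>0$. As $a\sigma^{r-1}=a\xi^{r-1}$ when $m=r-1$, this compares the degree maps.

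Finally, $G_{m,1}=G_{m,0}/\ann(\zeta_1\dotsm\zeta_m)$. The product $\zeta_1\dotsm\zeta_m$ is the degree $m$ part of $\prod_i(1+\zeta_i)$, which is $c_r$ if $m=r$ and is $f_1(\xi)$ if $m=r-1$.
\end{proof}

By \eqref{eq:open}, the case of $G_{r,0}$ is the splitting principle mentioned in the introduction: an invariant nef class on $C_r$ has nef image in $A$.

\begin{corollary}\label{cor:sum}
If $c$ and $c'$ are nef in ranks $r$ and $r'$, then $cc'$ is nef in rank $r+r'$. If $c_i=0$ for $i>r$, then $c$ is nef in rank $r$ if and only if it is nef in rank $r+1$.
\end{corollary}

\begin{proof}
Form $C_r$ from $c$. By the splitting principle, for the first statement it suffices to show that $c'\prod_i(1+\zeta_i)$ is nef in rank $r+r'$ on $C_r$. If $c'=\prod_{j=1}^{r'}(1+x_j)$ with $x_j\in\overline{\K}_A$, this is Proposition~\ref{prop:known}\eqref{k:split}. So the first statement holds, over any Lefschetz algebra, when one of the factors has this form. In general, $c'$ is nef on $C_r$ by Lemma~\ref{lem:basechange}, and we apply the case just proved to $c'$ and $\prod_i(1+\zeta_i)$ on $C_r$.

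Taking $c'=1$ and $r'=1$ gives one direction of the second statement. The other follows from Proposition~\ref{prop:known}\eqref{k:descent}, because $P_r(c)=P_{r+1}(c)/\ann(\zeta)$.
\end{proof}

\subsection{Pulling back from projective space}

\begin{lemma}\label{lem:pullback}
Let $A$ be a Lefschetz algebra of any dimension $d$, and let $x\in\overline{\K}_A$ satisfy $x^{n+1}=0$. If $v$ is nef on $H_n$, then $v(x)$ is nef on $A$.
\end{lemma}

\begin{proof}
The class $(1+x)(1+t)$ is nef on $A\otimes H_n$. Let
\[
B=(A\otimes H_n)[z]/((z-x)(z-t))
\]
be its projective bundle ring. By repeated use of Lemma~\ref{lem:basechange}, $v(t)$ is nef on $B/\ann(z^{n+1})$.

Let $\delta=\sum_{i=0}^nx^it^{n-i}$. In $B$ we have $z^{n+1}=x^{n+1}+\delta\cdot(z-x)=\delta\cdot(z-x)$ and $\delta\cdot(x-t)=x^{n+1}-t^{n+1}=0$. So $z^{n+1}$ is killed by $z-t$ and by $x-t$. Thus $A\to B/\ann(z^{n+1})$ is surjective, and $z=t=x$ in the target. For $a\in A^d$,
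\[
\deg_B(az^{n+1})=\deg_{A\otimes H_n}(a\delta)=\deg_A(a).
\]
The surjection therefore preserves degree maps, and it is injective by Poincar\'e duality for $A$. It identifies the cone of the target with $\K_A+\R_{>0}x$, which contains $\K_A$.
\end{proof}

\section{Toeplitz matrices}\label{sec:toeplitz}

Our goal here is Proposition~\ref{prop:toeplitz}. The idea of following the hard Lefschetz determinants along a family of twists goes back to Bloch and Gieseker \cite{BlG}. A closely related correspondence, between totally positive Toeplitz matrices and the mixed Hodge--Riemann relations for algebras with two generators, is due to Macias Marques, McDaniel, and Seceleanu \cite{MMS}.

Rows and columns are indexed by $0,\dotsc,n$. For $1\le a\le n$, the $a$th \emph{corner minor} of a matrix is the minor formed by its last $a$ rows and its first $a$ columns. The following facts are standard.

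\begin{lemma}\label{lem:tp}
Let $M$ and $M'$ be totally nonnegative lower unitriangular matrices.
\begin{enumerate}
\item\label{t:exp} The matrix $T(e^{st})$ is totally positive for $s>0$.
\item\label{t:prod} If $M$ or $M'$ is totally positive, then so is $MM'$.
\item\label{t:corner} If the corner minors of $M$ are nonzero, then $M$ is totally positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $T(e^{st})$ is conjugate to Pascal's triangle by a positive diagonal matrix, so \eqref{t:exp} is the positivity of binomial determinants \cite{GV}. Part \eqref{t:prod} follows from the Cauchy--Binet formula, as all principal minors of $M$ and $M'$ equal $1$. For \eqref{t:corner}, Cryer's criterion \cite{Cryer} says that it suffices to check the positivity of the minors with rows $i,\dotsc,i+a-1$ and columns $0,\dotsc,a-1$. Such a minor is a principal minor of the submatrix with rows $i,\dotsc,n$ and columns $0,\dotsc,n-i$. This submatrix is invertible and totally nonnegative, so its principal minors are positive \cite[Chapter 1]{Pinkus}.
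\end{proof}

\begin{lemma}\label{lem:HL}
Let $w$ be a total class on $H_n$. The element $\zeta$ has the hard Lefschetz property on $P_{n+1}(w)$ if and only if the corner minors of $T(w)$ are nonzero.
\end{lemma}

\begin{proof}
The ring $P_{n+1}(w)$ has dimension $2n$. It is the quotient of $H_n[\zeta]$ by the homogeneous element $\zeta^{n+1}w(-t/\zeta)$ of degree $n+1$. Let $0\le k<n$. An element of degree $k$ is a form $g(t,\zeta)$ of degree $k$, and it is killed by $\zeta^{2n-2k}$ exactly when
\[
\zeta^{2n-2k}g=\zeta^{n+1}w(-t/\zeta)\,q\quad\text{in }H_n[\zeta]
\]
for some form $q$ of degree $n-k-1$. By homogeneity we may set $\zeta=1$. So there is a nonzero such $g$ if and only if there is a nonzero polynomial $q(t)$ of degree less than $n-k$ for which the coefficients of $t^{k+1},\dotsc,t^n$ in $w(-t)q(t)$ vanish. Up to sign, the determinant of this linear system is the $(n-k)$th corner minor of $T(w)$.
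\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toeplitz}]
For $s>0$, consider the twisted class
\[
v^{(s)}(t)=(1+st)^{n+1}\,v\Bigl(\frac{t}{1+st}\Bigr)\in H_n .
\]
The ring $P_{n+1}(v^{(s)})$ is defined by the polynomial $\sum_i(-1)^iv_it^i(\zeta-st)^{n+1-i}$. So $\zeta\mapsto\zeta+st$ is an isomorphism from $P_{n+1}(v^{(s)})$ to $P_{n+1}(v)$. By Lemma~\ref{lem:HL}, the element $\zeta+st$ has the hard Lefschetz property on $P_{n+1}(v)$ if and only if the corner minors of $T(v^{(s)})$ are nonzero.

Define linear operators on $H_n$ by
\[
(U_sg)(t)=(1+st)^n\,g\Bigl(\frac t{1+st}\Bigr),\qquad (V_sg)(t)=\frac1{1-st}\,g\Bigl(\frac t{1-st}\Bigr).
\]
In the basis $1,t,\dotsc,t^n$, multiplication by $v$ has matrix $T(v)$, and direct substitution gives
\begin{equation}\label{eq:twist}
T(v^{(s)})=U_s\,T(v)\,V_s .
\end{equation}
The $(i,j)$ entries of $U_s$ and $V_s$ are $\binom{n-j}{i-j}s^{i-j}$ and $\binom ijs^{i-j}$. Both matrices are conjugate to $T(e^{st})$ by positive diagonal matrices, so both are totally positive.

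Suppose that $v\in\T_n$. Then $T(v^{(s)})$ is totally positive for all $s>0$, by \eqref{eq:twist}. Hence the hard Lefschetz property holds throughout the cone $\R_{>0}t+\R_{>0}\zeta$. The primitive subspaces then vary continuously over this cone, and the forms on them are nondegenerate, so their signatures are constant. By Proposition~\ref{prop:known}\eqref{k:some}, every element of the cone polarizes $P_{n+1}(v)$.

Conversely, suppose that $v$ is nef, and let $I$ be the set of $s>0$ for which $T(v^{(s)})$ is totally positive. The set $I$ is open. It is closed in $\R_{>0}$ by Lemma~\ref{lem:tp}\eqref{t:corner}, since the corner minors never vanish. It is nonempty, because $v^{(s)}(t/s)\to(1+t)^{n+1}$ as $s\to\infty$ and $T((1+t)^{n+1})=U_1V_1$ is totally positive. So $I=\R_{>0}$, and letting $s\to0$ gives $v\in\T_n$.
\end{proof}

\section{Positivity of Witt products}\label{sec:main}

\subsection{Projective bundles of small dimension}

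We first treat the case in which the splitting principle applies directly. We give $P_r^\vee(c)$ the cone $\K_A+\R_{>0}(c_1+\xi)$ provided by Proposition~\ref{prop:sign} and Lemma~\ref{lem:identify}.

\begin{lemma}\label{lem:small}
Let $v\in\T_n$, and let $c$ be nef in rank $r\ge2$ on a Lefschetz algebra of dimension $d$. If $d+r-1\le n$, then $v*(c/(1-\xi))$ is nef on $P_r^\vee(c)$.
\end{lemma}

\begin{proof}
The ring $P_r(c)$ has dimension at most $n$, so $\zeta_i^{n+1}=0$ in $C_{r-1}$ for each $i$. By Proposition~\ref{prop:toeplitz} and Lemma~\ref{lem:pullback}, each $v(\zeta_i)$ is nef on $C_{r-1}$. By Corollary~\ref{cor:sum}, so is the invariant class $\prod_iv(\zeta_i)=v*\prod_i(1+\zeta_i)$. Its image in $G_{r-1,0}\cong P_r^\vee(c)$ is $v*(c/(1-\xi))$, and this is nef by Proposition~\ref{prop:sign}.
\end{proof}

\subsection{Gluing polarizations}

The next lemma is an algebraic version, for a special fiber with two components, of the polarization of the limit cohomology of a semistable degeneration \cite{GNA}.

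\begin{lemma}\label{lem:glue}
Let $B$ be a Poincar\'e algebra, let $\xi,\ell\in B^1$, and let $w_1,w_2\in B^r$. Suppose that the annihilator of $w=w_1+w_2$ is $\xi B$. If $\ell$ polarizes each of
\[
B/\ann(w_1),\qquad B/\ann(w_2),\qquad B/\ann(\xi w_2),
\]
then $\ell$ polarizes $B/\ann(w)$.
\end{lemma}

\begin{proof}
Let $N$ be the dimension of $B/\ann(w)$. The three displayed algebras have dimensions $N$, $N$, and $N-1$. Let $k\le N/2$ and $j=N-2k$, and suppose that $x\in B^k$ satisfies $\ell^{j+1}xw=0$. Then $\ell^{j+1}x=\xi z$ for some $z\in B^{N-k}$.

In $B/\ann(\xi w_2)$, multiplication by $\ell^{j+1}$ is a bijection from degree $k-1$ to degree $N-k$. (Both spaces are zero if $k=0$.) So there is $y\in B^{k-1}$ with $(z-\ell^{j+1}y)\,\xi w_2=0$. Put $x'=x-\xi y$. Since $\xi w_1=-\xi w_2$, we have
\[
\ell^{j+1}x'w_i=(z-\ell^{j+1}y)\,\xi w_i=0\quad\text{for }i=1,2 .
\]
Also $x'w=xw$. Therefore
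\[
(-1)^k\deg_B(\ell^jx^2w)=(-1)^k\deg_B\bigl(\ell^j(x')^2w_1\bigr)+(-1)^k\deg_B\bigl(\ell^j(x')^2w_2\bigr).
\]
The $i$th term on the right is nonnegative, and it is positive unless $x'w_i=0$. So the left-hand side is positive unless $xw=x'w_1+x'w_2=0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:nef} and~\ref{thm:main}}

The following picture explains the rings which appear below; it is not used in the proof. Suppose that $Z\subset X$ is the zero locus of a transverse section of a vector bundle $E$ of rank $r$. Deformation to the normal cone \cite[Chapter 5]{Fulton} degenerates $X$ to the union of the blow-up of $X$ along $Z$ and the bundle of lines in $(E\oplus\mathcal O)|_Z$. On the blow-up, $E$ becomes the sum of a trivial line bundle and a bundle of rank $r-1$. On the other component, it becomes the universal quotient. In our setting there is no section, but the relevant rings can be written down from $c$ alone.

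\begin{proof}[Proof of Theorem~\ref{thm:nef}]
Assume \eqref{i:preserve}. Taking $A=H_n$ and $c=1+t$ shows that $v$ is nef on $H_n$, so \eqref{i:tnn} holds by Proposition~\ref{prop:toeplitz}.

Now let $v\in\T_n$. We prove by induction on $r$ that $v*c$ is nef whenever $c$ is nef in rank $r$ on a Lefschetz algebra $A$ of dimension $d\le n$. If $r=1$, then $P_1(c)=A$ with $\zeta=c_1$. So $A$ is a Lefschetz algebra for the larger cone $\K_A+\R_{>0}c_1$, whose closure contains $c_1$. As $c_1^{n+1}=0$, the class $v*c=v(c_1)$ is nef by Proposition~\ref{prop:toeplitz} and Lemma~\ref{lem:pullback}.

Suppose that $r\ge2$. With $f=\xi f_1+c_r$ as in \eqref{eq:f}, let
\[
Y=P_{r+1}^\vee(c)=A[\xi]/(\xi f),\qquad q=\frac{c}{1-\xi}\in Y,\qquad w_1=\xi f_1,\qquad w_2=c_r .
\]
Let $Z=A/\ann(c_r)$. Proposition~\ref{prop:sign} and Lemma~\ref{lem:identify}, applied to $G_{r,1}$ and $\tilde c=\prod_i(1+\zeta_i)$, show that $Z$ is a Lefschetz algebra of dimension $d-r$ on which the image $\bar c$ of $c$ is nef. By \eqref{eq:open}, we may take its cone to be the image of $\K_A$. If $c_r=0$, then $Z=0$, and all assertions below about $Z$-algebras are vacuous.

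The polynomials $\xi$ and $f$ are monic, so in $Y$ we have $\ann(f)=(\xi)$ and $\ann(\xi)=(f)$. Using also that $Y$ and $Y/(f)$ are free over $A$, we obtain identifications of Poincar\'e algebras
\begin{align*}
Y/\ann(w_1+w_2)&=A, & Y/\ann(w_1)&=P_r^\vee(c)/\ann(f_1),\\
Y/\ann(w_2)&=P_{r+1}^\vee(\bar c), & Y/\ann(\xi w_2)&=P_r^\vee(\bar c).
\end{align*}
By Proposition~\ref{prop:sign} and Lemma~\ref{lem:identify}, the last three are Lefschetz algebras, and in each case the cone is the image of $\K_A+\R_{>0}(c_1+\xi)$. We claim that $v*q$ is nef on all three.

The algebra $Y/\ann(w_1)\cong G_{r-1,1}$ has dimension $d$. On it, $q$ is the image of $\prod_{i=1}^{r-1}(1+\zeta_i)$, so $q$ is nef in rank $r-1$ by Proposition~\ref{prop:sign}. The claim follows in this case from the inductive hypothesis. For the other two algebras, apply Lemma~\ref{lem:small} to $\bar c$ on $Z$, in ranks $r+1$ and $r$. Its hypothesis holds because
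\[
(d-r)+(r+1)-1=d\le n .
\]
This proves the claim.

Let $B=P_{d+r}(v*q)$, a projective bundle ring over $Y$, and call its generator $\eta$. Since $B$ is free over $Y$, for every homogeneous $w\in Y$ the ring $B/\ann(w)$ is the projective bundle ring of $v*q$ over $Y/\ann(w)$. For the same reason, the annihilator of $w_1+w_2=f$ in $B$ is $\xi B$. Let
\[
\ell=h+\varepsilon(c_1+\xi)+b\eta,\qquad h\in\K_A,\quad \varepsilon,b>0 .
\]
By the claim, $\ell$ polarizes $B/\ann(w_1)$, $B/\ann(w_2)$, and $B/\ann(\xi w_2)$. By Lemma~\ref{lem:glue}, it polarizes $B/\xi B$. This is the ring $P_{d+r}(v*c)$ over $A$, and the image of $\ell$ in it is $h+\varepsilon c_1+b\eta$. By \eqref{eq:open}, every element of $\K_A+\R_{>0}\eta$ has this form. Hence $v*c$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:toeplitz}, $u$ is nef on $H_n$. By Theorem~\ref{thm:nef}, so is $v*u=u*v$. Applying Proposition~\ref{prop:toeplitz} again gives $u*v\in\T_n$.

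Now suppose that $T(u)$ is totally positive and that $v\ne1$. For $2\le k\le n$, the number $v_1v_{k-1}-v_k$ is a minor of $T(v)$, so $0\le v_k\le v_1v_{k-1}$. It follows that $v_1>0$. Total positivity is an open condition, so $u'=ue^{-\varepsilon t}$ lies in $\T_n$ for small $\varepsilon>0$. Comparing ghost components gives
\[
u*v=(u'*v)\,e^{\varepsilon v_1t}.
\]
The first factor lies in $\T_n$, so $T(u*v)$ is totally positive by Lemma~\ref{lem:tp}.
\end{proof}

\section{Variants}\label{sec:variants}

\subsection{Multipliers}

Theorem~\ref{thm:main} determines all rescalings of the ghost components which preserve total nonnegativity.

\begin{corollary}
Let $\gamma_1,\dotsc,\gamma_n\in\R$. The map $W_n(\R)\to W_n(\R)$ which multiplies $p_k$ by $\gamma_k$ for each $k$ sends $\T_n$ into itself if and only if $\exp\bigl(\sum_k(-1)^{k-1}\gamma_kt^k/k\bigr)$ lies in $\T_n$.
\end{corollary}

\begin{proof}
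The map is Witt multiplication by this exponential, which is also the image of $1+t$.
\end{proof}

\subsection{Rotations}

The series \eqref{eq:edrei} have only real zeros. In finite length, some multipliers with nonreal zeros are allowed as well.

\begin{corollary}\label{cor:rotate}
Let $0\le\theta\le\pi/2$. The map $u(t)\mapsto u(e^{i\theta}t)\,u(e^{-i\theta}t)$ sends $\T_n$ into itself if and only if $\theta\le\pi/(n+1)$.
\end{corollary}

\begin{proof}
The map is Witt multiplication by $v=1+2t\cos\theta+t^2$, so we must decide when $v\in\T_n$. Deleting the first row and the last column of $T(v)$ leaves the $n\times n$ tridiagonal matrix $J$ with $2\cos\theta$ on the diagonal and $1$ next to it. The deleted row and column are the first and last coordinate vectors, so $T(v)$ is totally nonnegative if and only if $J$ is. A symmetric tridiagonal matrix with nonnegative entries is totally nonnegative if and only if it is positive semidefinite, since each of its nonzero minors is a product of principal minors and off-diagonal entries. The least eigenvalue of $J$ is $2\cos\theta-2\cos(\pi/(n+1))$.
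\end{proof}

\begin{example}
Let $E$ be a nef vector bundle, with Chern roots $x_1,\dotsc,x_r$, on a connected compact K\"ahler manifold of dimension $n$. Let $A$ be the ring of real $(p,p)$ classes, with the K\"ahler cone. As $\theta$ runs from $0$ to $\pi/2$, the class
\[
\prod_{j=1}^r(1+2x_j\cos\theta+x_j^2)
\]
interpolates between $c(E\oplus E)$ and the total Pontryagin class of $E$. By Theorem~\ref{thm:nef}, it is nef for $\theta\le\pi/(n+1)$. Its Schur classes therefore satisfy the Hodge--Riemann relations of \cite[Theorem 1.1]{LS}. The range of $\theta$ for nefness is optimal, as the bundle $\mathcal O(1)$ on $\mathbb P^n$ shows.
\end{example}

\subsection{Other coefficients}

For fixed $n$, Theorem~\ref{thm:main} is a first-order statement about the ordered field $\R$. By Tarski's transfer principle it holds over every real closed field, and hence over every ordered field.

Our results do not give a functor of truncated Witt vectors on all commutative semirings. Example~\ref{ex:kschur} shows that $\Lambda_{(n)}^+$ cannot represent one in general, and we do not know whether some other basis of $\Lambda_{(n)}$ can be used in its place.

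\end{document}
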